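# Quantum Boltzmann corrections near a Bose–Einstein condensate: optimal error, polynomial times and large volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Bose gas on a torus of volume $V$, with condensate density $N$ and coupling $\lambda/N$. Chen and Hott showed that the corrections to the renormalized Hartree–Fock–Bogoliubov (HFB) two-point functions obey quantum Boltzmann equations up to an error $O(e^{CV\lambda t}N^{-3/2})$. We improve this to $O((1+\lambda t)^{12}N^{-2})$, with a constant independent of the volume, whenever $V(1+\lambda t)^6\le N^{1-\epsilon}$. On a fixed torus we compute the leading part of the error. It shows that both exponents are optimal and that the equations break down exactly at $\lambda t\sim N^{1/6}$. We also obtain the energy-conserving cubic collision operator at times that are a power of $N$.

## 1. Introduction

### Previous results

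Chen and Hott [CH1, CH2] study the moments $\Phi,f,g$ of the many-body state relative to a quasi-free evolution. The main theorem of [CH2] states that these moments satisfy equations of quantum Boltzmann type, with errors
$$C_Ve^{CV\lambda t}N^{-3/2}\quad\text{for } f,g,\qquad\qquad C_Ve^{CV\lambda t}N^{-2}\quad\text{for }\Phi .$$
These powers of $N$ are described there as sharp. The bounds are informative for $V\lambda t\lesssim\log N$, which allows $t\sim\lambda^{-2}\sim(\log N)^2$.

The energy-conserving collision operator was obtained in [CH1] for $\hat v(0)=0$, side length $L\sim\lambda^{-2-}$, and $\lambda$ a power of $\log\log N/\log N$. The corresponding limit for the renormalized equations is not proved in [CH2]. To my knowledge these are the best results on this problem.

Related results are the following.

- Boßmann, Petrat, Pickl and Soffer [BPPS] expand mean-field dynamics to all orders, with constants growing exponentially in time.
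- Benedikter, Boccato and Morellini [BBM] prove the Bogoliubov approximation on the unit torus with norm error $O(tN^{-1/2})$, for finitely many excitations at fixed particle number. This does not resolve collision terms of size $1/N$. See [BBM] also for time-uniform results on $\mathbb R^3$, which rely on dispersion.
- Petrat, Pickl and Soffer [PPS] prove the Bogoliubov approximation at fixed times for $V^3\ll N$.
- Ferretti and Koskinen [FK] and Ferretti [F] treat arbitrary volumes at the Hartree level, on bounded time intervals.

### What is new

Put $\tau=1+\lambda t$.

| | [CH2] | This paper |
|---|---|---|
| Error for $f,g$ | $e^{CV\lambda t}N^{-3/2}$ | $\tau^{12}N^{-2}$, with a matching lower bound for $f$ |
| Error for $\Phi$ | $e^{CV\lambda t}N^{-2}$ | $\tau^{15}N^{-5/2}$ |
| Times, fixed torus | $\lambda t\lesssim\log N$ | $\lambda t=o(N^{1/6})$, which is optimal |
| Volume | constants depend on $V$ | uniform for $V\tau^6\le N^{1-\epsilon}$ |
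| Energy-conserving limit | not obtained | for $t\sim\lambda^{-2}$ up to $N^{1/6-}$ |

We do not reach the time $N/\lambda^2$ at which collisions should change the thermal cloud by order one. Nor do we take $V\to\infty$ at fixed $N$.

The model and its renormalization are those of [CH2]. Dyson expansions around Bogoliubov dynamics, and the cancellation of alternate orders by parity, appear in [BPPS]. Estimating the Duhamel error on the explicit approximate state, rather than by Gronwall's lemma, is also the strategy of [BBM]. The cancellation of disconnected pairings is the classical linked-cluster argument. The mechanism behind the breakdown is phase spreading of the condensate [LY]. For a single Kerr oscillator the scale $N^{1/6}$ is known in physics; see for example [KFP].

## 2. Setting and results

### The model

Let $V=L^3\ge1$ and $M=NV$. Momenta lie in $(2\pi/L)\mathbb Z^3$. Write $\int dp=V^{-1}\sum_p$, and use this measure for convolutions and $L^q$ norms. Put
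$$\|h\|_X=\|h\|_1+\|h\|_\infty,\qquad \|h\|_Z=\|h\|_2+\|h\|_\infty .$$
We normalize $[a_p,a_q^*]=\mathbf 1_{p=q}$, so the operators of [CH2] are $\sqrt V a_p$. The number operator is $\mathcal N$, and
$$H=\sum_pE(p)a_p^*a_p+\frac{\lambda}{2M}\sum_{k,p,q}\hat v(k)\,a_{p+k}^*a_{q-k}^*a_qa_p,\qquad E(p)=\tfrac12|p|^2 .$$

The data are an even function $\hat v\ge0$, an occupation function $f_0\ge0$, and an even squeezing function $k_0$. Set
$$z_0=1,\qquad\alpha_0=\cosh|k_0|,\qquad\beta_0=\frac{k_0}{|k_0|}\sinh|k_0|.$$
We assume throughout that
$$\|\hat v\|_X+\|f_0\|_X+\|\beta_0\|_Z\le R. \tag{1}$$
These hypotheses follow from those of [CH2]. We do not need $v\ge0$ or finite kinetic energy.

For $h\ge0$ with $\|h\|_X<\infty$, let $\omega_h$ be the gauge-invariant quasi-free state with $\omega_h(a_p^*a_q)=h(p)\mathbf 1_{p=q}$. Its occupation numbers are independent geometric variables, and all moments of $\mathcal N$ are finite. Write $\omega=\omega_{f_0}=\operatorname{Tr}(\varrho\,\cdot)$.

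For operators $\ell_j$ linear in $a,a^*$, the Wick product $:\!\ell_1\cdots\ell_n\!:_h$ is the product with all $\omega_h$-contractions subtracted. It is symmetric and multilinear. By Wick's theorem, the $\omega_h$-expectation of a product of Wick products is the sum over pairings with no pair inside a single Wick product. We omit the index $h$ when $h=f_0$.

### The renormalized HFB flow

Let $f_\pm(p)=\frac12(f_0(p)\pm f_0(-p))$, and define
$$\Gamma=f_++(1+2f_+)|\beta|^2,\qquad \Sigma=(1+2f_+)\alpha\beta,$$
$$K=E+\lambda|z|^2(\hat v(0)+\hat v)+\frac\lambda N\Big(\hat v(0)\!\int\!\Gamma+\hat v*\Gamma\Big),\qquad \Delta=\lambda z^2\hat v+\frac\lambda N\,\hat v*\Sigma .$$
The flow is
$$i\dot\alpha=K\alpha+\Delta\bar\beta,\qquad i\dot\beta=K\beta+\Delta\bar\alpha,\qquad i\dot z=K(0)z+\Delta(0)\bar z-2\lambda\hat v(0)|z|^2z. \tag{2}$$
It preserves evenness and the identity $|\alpha|^2-|\beta|^2=1$.

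This is the renormalized HFB system of [CH2], under the substitution
$$\phi=z/\sqrt V,\qquad\gamma=|\beta|^2,\qquad\sigma=\alpha\beta,\qquad\alpha=|\alpha|e^{-i\int_0^t\Omega}.$$
Indeed, (2) gives $\dot\gamma=2\operatorname{Im}(\Delta\bar\sigma)$, $\;i\dot\sigma=2K\sigma+\Delta(1+2\gamma)$, and $\Omega=K+\operatorname{Re}(\Delta\bar\sigma)/(1+\gamma)$.

Put $b_p(t)=\alpha_t(p)a_p+\beta_t(p)a_{-p}^*$. Let $\mathcal V_t$ be the unitary, unique up to a phase, with
$$\mathcal V_t^*a_p\mathcal V_t=b_p(t)+\sqrt M z_t\mathbf 1_{p=0}.$$
The fluctuation dynamics is $U(t)=\mathcal V_t^*e^{-itH}\mathcal V_0$. With $\langle O\rangle_t=\omega(U(t)^*OU(t))$, the moments studied in [CH2] are
$$\Phi_t=V^{-1/2}\langle a_0\rangle_t,\qquad f_t(p)=\langle a_p^*a_p\rangle_t,\qquad g_t(p)=\langle a_pa_{-p}\rangle_t .$$

### The collision operators

Let $\chi=\bar z\alpha+z\bar\beta$, and set
$$X_k=\bar zb_k+zb_{-k}^*=\chi(k)a_k+\bar\chi(k)a_{-k}^*,\qquad \rho_k=\sum_pb_p^*b_{p+k},$$
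$$G_3^h(t)=\frac{\lambda}{\sqrt M}\sum_k\hat v(k):\!X_k\rho_{-k}\!:_h,\qquad G_4^h(t)=\frac{\lambda}{2M}\sum_k\hat v(k):\!\rho_k\rho_{-k}\!:_h .$$
Write $[P_1,\dots,P_n]=[\cdots[P_1,P_2],\dots,P_n]$. For a history $h=(h_s)$ define
$$
\begin{aligned}
Q_3[h](t,p)&=-N\int_0^t\omega_{h_s}\big([a_p^*a_p,G_3^{h_s}(t),G_3^{h_s}(s)]\big)\,ds,\\
Q_3^{(g)}[h](t,p)&=-N\int_0^t\omega_{h_s}\big([a_pa_{-p},G_3^{h_s}(t),G_3^{h_s}(s)]\big)\,ds,\\
Q_3^{(\Phi)}[h](t)&=-\frac{N^{3/2}}{\sqrt V}\int_0^t\omega_{h_s}\big([a_0,G_4^{h_s}(t),G_3^{h_s}(s)]\big)\,ds,\\
Q_{3,3}^{(\Phi)}[h](t)&=\frac{iN^{3/2}}{\sqrt V}\int_0^t\!dt'\!\int_0^{t'}\!\omega_{h_s}\big([a_0,G_3^{h_s}(t),G_3^{h_s}(t'),G_3^{h_s}(s)]\big)\,ds .
\end{aligned}\tag{3}
$$
These are the contracted Duhamel terms from which [CH2, §3] derives its collision operators. The expanded formulas printed there contain misprints: some time variables are undefined, and $Q^{(\Phi)}_{3,3}$ lacks one time integration and some factors. We therefore take (3) as the definition.

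To make $Q_3$ explicit, let a subscript $j$ denote evaluation at $p_j$. Expanding $b$ gives
$$G_3=\frac\lambda{\sqrt M}\Big(\frac12\sum_{p_1+p_2=p_3}A_t:\!a_1^*a_2^*a_3\!:+\frac16\sum_{p_1+p_2+p_3=0}B_t:\!a_1^*a_2^*a_3^*\!:+\text{ h.c.}\Big),$$
where
$$
\begin{aligned}
A&=\hat v_1\bar\chi_1(\bar\alpha_2\alpha_3+\beta_2\bar\beta_3)+\hat v_2\bar\chi_2(\bar\alpha_1\alpha_3+\beta_1\bar\beta_3)+\hat v_3\chi_3(\bar\alpha_1\beta_2+\bar\alpha_2\beta_1),\\
B&=\sum_{(i,j,l)\text{ a permutation of }(1,2,3)}\hat v_i\bar\chi_i\bar\alpha_j\beta_l .
\end{aligned}\tag{4}
$$
These are the kernels $\mathbf w^{(2,1)},\mathbf w^{(3,0)}$ of [CH2], with their oscillating phases included. With $\tilde h=1+h$, put
$$\Pi_A[h]=(J_1+J_2-J_3)(\tilde h_1\tilde h_2h_3-h_1h_2\tilde h_3),\qquad \Pi_B[h]=(J_1+J_2+J_3)(\tilde h_1\tilde h_2\tilde h_3-h_1h_2h_3).$$
Wick's theorem gives
$$\int JQ_3[h](t)\,dp=2\lambda^2\int_0^t\!ds\!\iint\! dp_1dp_2\Big(\tfrac12\operatorname{Re}(A_t\bar A_s)\,\Pi_A[h_s]+\tfrac16\operatorname{Re}(B_t\bar B_s)\,\Pi_B[h_s]\Big). \tag{5}$$
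Here $p_3=p_1+p_2$ in the first term and $p_3=-p_1-p_2$ in the second.

### Results

The quantities estimated in the main theorem of [CH2] are
$$\mathcal R_f(t)=f_t-f_0-\frac1N\int_0^tQ_3[f](s)\,ds,\qquad \mathcal R_g(t)=g_t-\frac1N\int_0^tQ_3^{(g)}[f](s)\,ds,$$
$$\mathcal R_\Phi(t)=\Phi_t-\frac1{N^{3/2}}\int_0^t\big(Q_3^{(\Phi)}[f]+Q_{3,3}^{(\Phi)}[f]\big)(s)\,ds .$$

**Theorem 1.** Let $\epsilon>0$. There are $C,N_0$, depending only on $R$ and $\epsilon$, with the following property. If $N\ge N_0$, $V\ge1$, $\lambda>0$, $t\ge0$ and $V\tau^6\le N^{1-\epsilon}$, then
$$\|\mathcal R_f(t)\|_X+\|\mathcal R_g(t)\|_Z\le C\,\frac{\tau^{12}}{N^2},\qquad |\mathcal R_\Phi(t)|\le C\,\frac{\tau^{15}}{N^{5/2}} . \tag{6}$$

For the next theorem put
$$x_*=\alpha_0(0)+\overline{\beta_0(0)}\neq0,\qquad \kappa=\hat v(0)|x_*|,\qquad \nu=1+2f_0(0),\qquad \zeta_t=\frac{(\kappa\lambda t)^3}{\sqrt M}.$$

**Theorem 2.** Fix $L$ and $\Theta>0$. For $\lambda\le1$, $\tau^6\le\Theta N$ and $N$ large, (6) holds with $C=C(R,L,\Theta)$. Moreover,
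$$f_t-f_0=2\nu^2\zeta_t^2\,\mathbf 1_{p=0}+O(\tau^5/N), \tag{7}$$
$$\mathcal R_f(t)=-\Big(\frac83\nu^3\zeta_t^4+\frac{32}{15}\nu^4\zeta_t^6\Big)\mathbf 1_{p=0}+O(\tau^{11}/N^2), \tag{8}$$
with errors measured in $\|\cdot\|_X$.

Suppose $\hat v(0)>0$, as is the case for every nonzero potential allowed in [CH2]. Then (8) gives constants $c,\tau_0>0$ such that
$$|\mathcal R_f(t,0)|\ge c\,\tau^{12}N^{-2}\qquad\text{for }\tau_0\le\tau\le(\Theta N)^{1/6}.$$
So neither exponent in the first bound of (6) can be improved.

For $\tau_0\le\tau=o(N^{1/6})$, the remainder is negligible compared with $f_t-f_0$ in $\|\cdot\|_X$. At $\lambda t=\theta N^{1/6}$, for any $\theta>0$, $\mathcal R_f(t,0)$ converges to a nonzero number. Thus the Boltzmann equation of [CH2] fails at this time scale, and the failure is in the zero mode.

**Theorem 3.** Let $k_0=0$, and let $\hat v,f_0$ be restrictions of fixed nonnegative functions in $C_c^\infty(\mathbb R^3)$, with $\hat v$ even. Fix $T,\epsilon>0$ and $J\in C_c^\infty(\mathbb R^3\setminus\{0\})$. Suppose
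$$\lambda\to0,\qquad L\ge\lambda^{-2-\epsilon},\qquad L^3\lambda^{-6}\le N^{1-\epsilon}.$$
Then, with $p_3=p_1+p_2$,
$$N\int J\,(f_{T/\lambda^2}-f_0)\,dp\longrightarrow\pi T\int_{\mathbb R^6}\frac{dp_1dp_2}{(2\pi)^6}\,\delta(E_1+E_2-E_3)\,(\hat v_1+\hat v_2)^2\,\Pi_A[f_0].$$

Any $\lambda=N^{-a}$ with $0<a<1/12$ is allowed, for suitable $\epsilon$ and $L$.

**Conventions.** In the proofs $t$ is fixed, $\tau=1+\lambda t$, and all other times lie in $[0,t]$. We put
$$\eta=\tau^3/\sqrt N .$$
In Sections 3–5 no constant depends on $N,V,\lambda$ or $t$.

## 3. The HFB flow grows at most linearly

The operators $X_k,\rho_k$ do not change when $z,\alpha,\beta$ are multiplied by a common phase. While $z\ne0$, write $z=re^{-i\vartheta}$ with $r>0$ and $\vartheta_0=0$. Except in Lemma 5, we multiply $z,\alpha,\beta$ by $e^{i\vartheta}$ and keep the same letters. Put
$$x=\alpha+\bar\beta,\qquad y=\alpha-\bar\beta,\qquad\text{so that}\quad\chi=rx .$$
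Let $\varpi=\sqrt{E(E+2\lambda\hat v)}$ and $\mathsf S_s=\int_0^s\cos(\varpi s')\,ds'$. The linear Bogoliubov flow is
$$
\begin{aligned}
\alpha_s^\circ&=\big(\cos\varpi s-i(E+\lambda\hat v)\mathsf S_s\big)\alpha_0-i\lambda\hat v\,\mathsf S_s\bar\beta_0,\\
\beta_s^\circ&=\big(\cos\varpi s-i(E+\lambda\hat v)\mathsf S_s\big)\beta_0-i\lambda\hat v\,\mathsf S_s\bar\alpha_0 .
\end{aligned}\tag{9}
$$
Define $x^\circ,y^\circ$ accordingly.

**Lemma 4.** There are $c,C>0$, depending only on $R$, such that if $\tau^4\le cN$, then (2) has a unique solution on $[0,t]$, and on this interval
$$\|x\|_\infty\le C,\qquad \|\alpha\|_\infty+\|\beta\|_Z\le C\tau,\qquad |r^2-1|\le C\tau^2/N,$$
$$\|x-x^\circ\|_\infty\le C\tau^4/N,\qquad \|\alpha-\alpha^\circ\|_\infty+\|\beta-\beta^\circ\|_Z\le C\tau^5/N .$$

*Proof.* After removing the factor $e^{-iEs}$ from $\alpha$ and $\beta$, (2) is a locally Lipschitz ODE in $\mathbb C\times L^\infty\times(L^2\cap L^\infty)$. It therefore suffices to prove the bounds a priori.

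The quantity $|z|^2+N^{-1}\int\Gamma$ is conserved, because
$$\partial_s|z|^2=\frac{2\lambda}N\operatorname{Im}\Big(\bar z^2\!\int\hat v\Sigma\Big),\qquad \partial_s\!\int\Gamma=2\operatorname{Im}\int\Delta\bar\Sigma=2\lambda\operatorname{Im}\Big(z^2\!\int\hat v\bar\Sigma\Big).$$

Assume $\|\beta\|_Z\le C_1\tau$ on a subinterval $[0,t']$, where $C_1\ge1$ will be chosen below. Put $\mu=C_1^2\tau^2/N$. Until $C_1$ is chosen, constants $C$ do not depend on it. We have
$$N^{-1}(\|\Gamma\|_1+\|\Sigma\|_Z)+|r^2-1|\le C\mu .$$
Take $c$ so small, depending on $C_1$, that $\mu\tau^2\le1$ and $r\ge1/2$.

The equation for $z$ gives
$$\dot\vartheta=\lambda r^2\hat v(0)+\frac\lambda N\Big(\hat v(0)\!\int\!\Gamma+(\hat v*\Gamma)(0)+\operatorname{Re}(\hat v*\Sigma)(0)\Big).$$
Hence, in the new gauge,
$$i\dot\alpha=(E+\lambda\hat v+\lambda e_1)\alpha+\lambda(\hat v+e_2)\bar\beta,$$
and the same equation holds with $\alpha$ and $\beta$ exchanged. Here
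$$e_1=(r^2-1)\hat v+\tfrac1N\big(\hat v*\Gamma-(\hat v*\Gamma)(0)-\operatorname{Re}(\hat v*\Sigma)(0)\big),\qquad e_2=(r^2-1)\hat v+\tfrac1N\hat v*\Sigma .$$
The function $e_1$ is real, and $\|e_1\|_\infty+\|e_2\|_Z\le C\mu$.

Pointwise in $p$ we obtain
$$i\dot x=Ey+O\big(\lambda\mu(|x|+|y|)\big),\qquad i\dot y=(E+2\lambda\hat v)x+O\big(\lambda\mu(|x|+|y|)\big).$$
The unperturbed propagator is
$$\begin{pmatrix}\cos\varpi s&-iE\,\mathsf S_s\\-i(E+2\lambda\hat v)\mathsf S_s&\cos\varpi s\end{pmatrix}.$$
Since $E|\mathsf S_s|\le1$ and $|\mathsf S_s|\le s$, the entries of its first row are bounded by $1$, and those of its second row by $C\tau$. So $q=|x|+|y|/\tau$ satisfies
$$q(s)\le C+C\lambda\mu\tau\int_0^sq .$$
As $\mu\tau^2\le1$, Gronwall's lemma gives $q\le C$. Thus $|x|\le C$ and $|\alpha|\le C\tau$. Duhamel's formula then gives
$$|x-x^\circ|\le C\mu\tau^2,\qquad |y-y^\circ|\le C\mu\tau^3 .$$

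Next write the equation for $\beta$ as
$$i\dot\beta=(E+\lambda e_1)\beta+\lambda\hat v\bar x+\lambda e_2\bar\alpha. \tag{10}$$
Since $E+\lambda e_1$ is real,
$$\|\beta\|_Z\le R+C\tau+C\mu\tau^2\le C_0\tau,$$
with $C_0\ge1$ independent of $C_1$. The choice $C_1=2C_0$ closes the continuity argument.

Finally, subtracting $i\dot\beta^\circ=E\beta^\circ+\lambda\hat v\bar x^\circ$ from (10) gives $\|\beta-\beta^\circ\|_Z\le C\mu\tau^3$. ∎

The condition $\tau^4\le cN$ holds in all three theorems for large $N$. We assume it from now on.

## 4. The generator and its Wick expansion

Let $\mathcal D=\bigcap_kD(\mathcal N^k)$. We use the standard bounds
$$\Big\|\sum J(p)a_p^*a_{p+k}\psi\Big\|\le\sup|J|\,\|\mathcal N\psi\|,\qquad \Big\|\sum J(p)a_p^\#a_{k-p}^\#\psi\Big\|\le C\Big(\sum|J|^2\Big)^{1/2}\|(\mathcal N+1)\psi\|, \tag{11}$$
where $a^\#$ is $a$ in both places or $a^*$ in both places. We also use that Weyl operators preserve $\mathcal D$, as do propagators of quadratic Hamiltonians with bounded one-body part and Hilbert–Schmidt pairing kernel.

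**Lemma 5.** For a suitable phase of $\mathcal V_t$ we have $i\partial_tU=GU$ on $\mathcal D$, where
$$G=G_3+G_4+G_2,\qquad G_2=\frac\lambda N\sum_p(\hat v*f_-)(p):\!a_p^*a_p\!: .$$
The operator $G_2$ commutes with $\varrho$ and with $a_0$.

*Proof.* This is the renormalization of [CH2], expressed by Wick ordering. We use the original gauge.

Write $\mathcal V_t$ as the Weyl operator of the zero mode times $\mathcal B_t$, where $\mathcal B_t$ is generated by
$$\sum K a_p^*a_p+\tfrac12\sum(\Delta a_p^*a_{-p}^*+\text{h.c.}).$$
The free evolution commutes with that Weyl operator. After factoring it out of $\mathcal B_t$ and $e^{-itH}$, all generators are bounded by powers of $\mathcal N$, so we may differentiate on $\mathcal D$. Up to a scalar, the generator of $U$ is
$$\mathcal V_t^*H\mathcal V_t-\sqrt M(i\dot z\,b_0^*+\text{h.c.})-\sum K\,b_p^*b_p-\tfrac12\sum(\Delta\,b_p^*b_{-p}^*+\text{h.c.}),$$
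in which the kinetic terms cancel.

Wick order $\mathcal V_t^*H\mathcal V_t$, using $\omega(b_p^*b_p)=\Gamma(p)+f_-(p)$ and $\omega(b_pb_{-p})=\Sigma(p)$.

- The parts of degree four and three are $G_4$ and $G_3$.
- The part of degree two is $\sum\big(K+\frac\lambda N\hat v*f_-\big):\!b_p^*b_p\!:+\frac12\sum(\Delta:\!b_p^*b_{-p}^*\!:+\text{ h.c.})$.
- The part of degree one is $\sqrt M\big(K(0)z+\Delta(0)\bar z-2\lambda\hat v(0)|z|^2z\big)b_0^*+\text{h.c.}$

The linear terms cancel by (2). The remaining quadratic term equals $G_2$, because $\hat v*f_-$ is odd and $b_p^*b_p-b_{-p}^*b_{-p}=a_p^*a_p-a_{-p}^*a_{-p}$. The scalar is absorbed in the phase. Finally, $G_2$ is a function of the occupation numbers and $(\hat v*f_-)(0)=0$, which gives the last assertion. ∎

The next lemma is the source of uniformity in the volume. We call the following operators *atoms*.

- *Linear atoms:* $\sqrt V X_k(s)$ and $\sqrt V a_0$.
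- *Regular quadratic atoms:* $\tau^{-2}\rho_k(s)$, and $\sum J(p)a_p^*a_p$ with $\|J\|_\infty\le1$.
- *Exceptional quadratic atoms:* $\sum J(p)a_p^*a_p$ with $\|J\|_1\le1$, and $\sum J(p)a_pa_{-p}$ with $\|J\|_1\le1$ or $\|J\|_2\le1$.

Atoms with an index $k$ have momentum $k$, and the others have momentum zero. A *vertex* is either a Wick-ordered atom of momentum zero, or an operator
$$\int dk\,\hat v(k):\!Y_kY'_{-k}\!:_h\qquad\text{with }Y,Y'\in\{\sqrt VX(s),\ \tau^{-2}\rho(s)\}.$$
In the second case we say that a *line* joins the two atoms.

Up to bounded constants, $G_3^h$, $G_4^h$ and $G_2$ are vertices multiplied, respectively, by
$$\lambda\tau^2N^{-1/2},\qquad \lambda\tau^4N^{-1},\qquad \lambda N^{-1}. \tag{12}$$
After one time integration these factors are at most $\eta$, $\eta^2$ and $\eta^2$.

**Lemma 6.** Let $h\ge0$ with $\|h\|_X\le R'$. Let $P_1,\dots,P_n$ be vertices, Wick ordered with respect to $h$, containing at most one exceptional atom in total. Then
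$$|\omega_h(P_1\cdots P_n)|\le CV^{n/2},\qquad |\omega_h([P_1,\dots,P_n])|\le CV,$$
with $C=C(n,R,R')$.

*Proof.* The *legs* of the atoms are the linear operators $X_k$, $\tau^{-1}b_p^\#$ and $a_p^\#$. Assign momentum $p$ to $X_p,b_p,a_p$, and momentum $-p$ to $b_p^*,a_p^*$. A contraction of two legs vanishes unless their momenta add to zero. It satisfies
$$|\omega_h(\ell\ell')|\le\omega_h(\ell\ell^*)^{1/2}\,\omega_h(\ell'^*\ell')^{1/2}. \tag{13}$$
By Lemma 4 both factors are bounded.

For $\ell_p=\tau^{-1}b_p$ or $\ell_p=a_p$, the function $p\mapsto\omega_h(\ell_p^*\ell_p)^{1/2}$ is moreover bounded in $L^2$. This follows from Lemma 4 and
$$\omega_h(b_p^*b_p)=|\alpha(p)|^2h(p)+|\beta(p)|^2(1+h(-p)).$$

Fix a pairing in Wick's theorem, and fix the momenta of all lines. The contractions join the atoms into *blocks*. Each block is a chain with a linear atom at each end, or a cycle of at least two quadratic atoms. A block vanishes unless the momenta of its atoms add to zero.

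*Each block is at most $CV$ in absolute value.* In a chain all leg momenta are determined, and each end supplies a factor $\sqrt V$.

In a cycle there is one free momentum $p$, and every leg has momentum $\pm p$ plus a constant. Consider the leftmost and rightmost atoms of the cycle in the operator product. If the leftmost is regular, its starred leg is contracted to the right. Then (13) supplies a factor that is bounded in $L^2(dp)$. If the rightmost is regular, its unstarred leg supplies such a factor. If these two legs are contracted with each other, (13) supplies both factors. There are three cases.

- If all atoms are regular, Cauchy–Schwarz bounds the sum over $p$ by $CV$.
- If there is an exceptional atom with $\|J\|_2\le1$, at least one extreme atom is regular. Apply Cauchy–Schwarz to its factor and to $J$.
- If there is an exceptional atom with $\|J\|_1\le1$, use $\sum|J|\le V$.

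*Summing over the lines.* Form the graph whose nodes are the blocks and whose edges are the lines. Suppose it has $m$ nodes and $d$ components. A spanning forest has $m-d$ edges. The constraints at the nodes determine the momenta of these edges from those of the other edges.

Each forest edge therefore contributes at most $V^{-1}\|\hat v\|_\infty$, and each other edge at most $\|\hat v\|_1$. The pairing is bounded by
$$CV^mV^{-(m-d)}=CV^d .$$
All sums converge absolutely, which justifies the use of Wick's theorem.

There are no contractions inside a vertex, so every component contains at least two of the $P_j$. Hence $d\le n/2$, and the first bound follows.

*The commutator.* Expand it by placing each $P_j$ to the left or to the right of the product of its predecessors. For $i<j$, the value of a contraction between $P_i$ and $P_j$ depends only on the side chosen for $P_j$.

If $d>1$, some $P_j$ with $j\ge2$ has no contraction with a predecessor. Changing its side changes only the sign, so the contributions of this pairing cancel. Only pairings with $d=1$ remain. ∎

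**Lemma 7.** Let $F$ be a function of $h\ge0$ such that, for all $h,d\ge0$, the map $\theta\mapsto F(h+\theta d)$ is a polynomial of degree at most $D$. Suppose $|F(h)|\le F_*$ for $\|h\|_X\le2R'$. Then
$$|F(h)-F(h')|\le C_{D,R'}F_*\|h-h'\|_X\qquad\text{for }\|h\|_X,\|h'\|_X\le R'.$$

*Proof.* Let $d=(h'-h)_+$, so that $\|d\|_X\le R'$. If $d\ne0$, the polynomial $\theta\mapsto F(h+\theta R'd/\|d\|_X)$ is bounded by $F_*$ on $[0,1]$. Its derivative there is at most $C_DF_*$. Hence
$$|F(\max(h,h'))-F(h)|\le C_DF_*\|d\|_X/R'.$$
Now exchange $h$ and $h'$. ∎

Every contraction is affine in $h$. So Lemma 7 applies to $F(h)=\omega_h([P_1,\dots,P_n])$, with $F_*=CV$.

## 5. Proof of Theorem 1

Call $O$ *admissible* if it is one of the following.

- $O=\,:\!\sum J(p)a_p^*a_p\!:$ with $\min(\|J\|_1,\|J\|_\infty)\le1$.
- $O=\sum J(p)a_pa_{-p}$ with $\min(\|J\|_1,\|J\|_2)\le1$.
- $O=\sqrt Va_0$.

In these cases $V^{-1}\langle O\rangle_t$ equals $\int J(f_t-f_0)$, $\int Jg_t$ and $\Phi_t$, respectively.

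Consider the Duhamel terms
$$\frac{(-i)^l}V\int_{t>t_1>\dots>t_l>0}\omega\big([O,G(t_1),\dots,G(t_l)]\big)\,dt_1\cdots dt_l. \tag{14}$$
Insert $G=G_3+G_4+G_2$. Give $G_3$ weight one, and give $G_4$ and $G_2$ weight two. Let $I_w$ be the sum, over all $l$, of the terms of total weight $w$. By (12) and Lemma 6, each term of weight $w$ is $O(\eta^w)$.

**Proposition 8.** If $V\tau^6\le N^{1-\epsilon}$, then for every $m$ and every admissible $O$,
$$\Big|V^{-1}\langle O\rangle_t-\sum_{w<m}I_w\Big|\le C(m,R,\epsilon)\,\eta^m. \tag{15}$$

*Proof.* We work in the Hilbert space of Hilbert–Schmidt operators on Fock space. Put $\Psi_t=U(t)\varrho^{1/2}$, so that $\langle O\rangle_t=\langle\Psi_t,O\Psi_t\rangle$. Define
$$D_0=\varrho^{1/2},\qquad D_j(t)=-i\int_0^tG(s)D_{j-1}(s)\,ds,\qquad \Psi^{(n)}=\sum_{j<n}D_j .$$

*Norm approximation.* We have $\partial_s\big(U(s)^*\Psi^{(n)}_s\big)=iU(s)^*G(s)D_{n-1}(s)$. The squared norm of $G(t_1)\cdots G(t_n)\varrho^{1/2}$ is the expectation of a product of $2n$ generators. By unitarity, (12) and Lemma 6,
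$$\|\Psi_t-\Psi_t^{(n)}\|\le\int_0^t\|G(s)D_{n-1}(s)\|\,ds\le C_n(\eta\sqrt V)^n\le C_nN^{-n\epsilon/2}. \tag{16}$$
Since $\mathcal N=\,:\!\mathcal N\!:+\,V\|f_0\|_1$, the same lemma gives $\|(\mathcal N+1)\Psi_t^{(n)}\|\le C_nV$.

*A crude bound on the true state.* The operators $\mathcal V_t^*\mathcal N\mathcal V_t$ and $\mathcal V_t\mathcal N\mathcal V_t^*$ are explicit quadratic polynomials. Lemma 4 and (11) give
$$\|(\mathcal N+1)\mathcal V_t^{\pm1}\psi\|\le C\tau^2M\|(\mathcal N+1)\psi\|.$$
For $\mathcal V_0$ the factor $\tau^2$ is absent. Since $H$ commutes with $\mathcal N$,
$$\|(\mathcal N+1)\Psi_t\|\le C\tau^2M^2V\le CN^5.$$
By (11), $\|O\psi\|+\|O^*\psi\|\le CV\|(\mathcal N+1)\psi\|$. Therefore
$$\|O\Psi_t\|\le CN^6. \tag{17}$$
The exponent in (17) does not depend on $n$.

*Conclusion.* By (16) and (17),
$$\big|\langle O\rangle_t-\langle\Psi^{(n)}_t,O\Psi^{(n)}_t\rangle\big|\le\|\Psi_t-\Psi_t^{(n)}\|\big(\|O\Psi_t\|+\|O^*\Psi_t^{(n)}\|\big)\le C_nN^{6-n\epsilon/2}.$$
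By Lemma 6, the terms $\langle D_i,OD_j\rangle$ with $i,j<n$ and $i+j\ge n$ obey the same bound.

For $l<n$, the sum $V^{-1}\sum_{i+j=l}\langle D_i,OD_j\rangle$ equals (14). This follows by differentiating in $t$ and using induction on $l$.

Choose $n\ge m$ so large that $N^{6-n\epsilon/2}\le N^{-m/2}\le\eta^m$. All terms of weight less than $m$ then occur among the terms with $l<n$. The finitely many other terms are $O(\eta^m)$. ∎

*Proof of Theorem 1.* The state $\omega$ vanishes on odd polynomials. So $I_w=0$ unless $w$ has the parity of the degree of $O$. Also $I_0=V^{-1}\omega(O)=0$.

We use two further facts. A Wick product of degree $j$ is $\omega$-orthogonal to polynomials of lower degree. And $\omega([P,G_2])=0$ for every $P$, by Lemma 5.

Let $O$ be quadratic. Then $I_1=I_3=0$, and $\omega([O,G_4+G_2])=0$. So $I_2$ is the term containing $G_3$ twice. Proposition 8 with $m=4$, together with duality, gives
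$$\Big\|f_t-f_0-\frac1N\int_0^tQ_3[f_0]\Big\|_X+\Big\|g_t-\frac1N\int_0^tQ_3^{(g)}[f_0]\Big\|_Z\le C\eta^4. \tag{18}$$
With $m=2$ it gives
$$\sup_{s\le t}\|f_s-f_0\|_X\le C\eta^2. \tag{19}$$

Let $O=\sqrt Va_0$. Then $I_2=I_4=0$ by parity, and $I_1=0$ by orthogonality. In $I_3$, the terms $\omega([a_0,G_3,G_4])$, $\omega([a_0,G_3,G_2])$ and $\omega([a_0,G_2,G_3])$ vanish. The two remaining terms are those in (3). Proposition 8 with $m=5$ gives
$$\Big|\Phi_t-N^{-3/2}\int_0^t\big(Q_3^{(\Phi)}[f_0]+Q_{3,3}^{(\Phi)}[f_0]\big)\Big|\le C\eta^5. \tag{20}$$

It remains to replace $f_0$ by $f_s$ in the collision terms. We have $f_s\ge0$, and $\|f_s\|_X\le C$ by (19). By Lemma 7, (12) and (19), the replacement changes a term of weight $w$ by at most $C\eta^{w+2}$. Here $w=2$ in (18) and $w=3$ in (20).

Since $\eta^4=\tau^{12}N^{-2}$ and $\eta^5=\tau^{15}N^{-5/2}$, this proves (6). ∎

## 6. Proof of Theorem 2

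Constants may now depend on $L$ and $\Theta$. We have $\eta\le\sqrt\Theta$, but $\eta$ need not be small. We will solve the dominant part of the generator exactly.

Write $P=\mathcal O(c)$ if there is a fixed $d$ such that, for every $k$,
$$\|(\mathcal N+1)^kP\psi\|+\|(\mathcal N+1)^kP^*\psi\|\le C_k\,c\,\|(\mathcal N+1)^{k+d}\psi\|.$$
These bounds multiply under products. They imply $|\omega_h(P)|\le Cc$ for bounded $\|h\|_X$.

**Step 1: the dominant term.** Let $e=x_*/|x_*|$ and $\xi=ea_0+\bar ea_0^*$.

For $p\ne0$ we have $\varpi\ge E\ge2\pi^2/L^2$, so (9) gives $|\alpha^\circ|\le C$ and $|\beta^\circ|\le C(|\beta_0|+\hat v)$. At $p=0$ it gives
$$\alpha_s^\circ=\alpha_0-i\lambda s\,\hat v(0)x_*,\qquad \beta_s^\circ=\beta_0-i\lambda s\,\hat v(0)\bar x_*,\qquad x_s^\circ=x_* .$$
Since $\tau^5/N\le\Theta$, Lemma 4 yields
$$b_p(s)=b_p'(s)-i\kappa\lambda s\,\xi\,\mathbf 1_{p=0},\qquad X_0(s)=|x_*|\xi+\mathcal O(\tau^4/N).$$
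Here $b'_p=\alpha'(p)a_p+\beta'(p)a_{-p}^*$, with $\|\alpha'\|_\infty+\|\beta'\|_Z\le C$.

Insert this in $G_3^h$ and $G_4^h$, and expand by multilinearity. By (11), the resulting Wick products of $X_k$, $\xi$, $b_k'^{\#}$ and $\sum_pb_p'^*b'_{p+k}$ are $\mathcal O(1)$, uniformly in $k$. Also $\sum_k\hat v(k)\le C$. Two factors $\lambda s$ occur in $\rho_k$ only for $k=0$, in the term $(\kappa\lambda s)^2\xi^2$. Consequently
$$G_3^h(s)=G_*^h(s)+\mathcal O\big(\lambda\tau/\sqrt N\big),\qquad G_*^h(s)=\tfrac13\dot\zeta_s:\!\xi^3\!:_h, \tag{21}$$
uniformly for bounded $\|h\|_X$. Likewise $G_4+G_2=\mathcal O(\lambda\tau^4/N)$.

**Step 2: removing the dominant term.** Put $S_s=\exp(-\frac i3\zeta_s:\!\xi^3\!:)$. In the Schrödinger representation of the zero mode, this is multiplication by a polynomial phase. So it preserves $\mathcal D$. It commutes with $a_p$ for $p\ne0$, and
$$S_s^*a_0S_s=a_0-i\bar e\,\zeta_s:\!\xi^2\!: . \tag{22}$$

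If $P$ is a polynomial of degree $d$, then
$$S_s^*PS_s=\sum_{j\le d}\zeta_s^jP_j,$$
where $P_j$ is a constant times the $j$-fold commutator of $P$ with $:\!\xi^3\!:$. If $P=\mathcal O(c)$, then each $P_j=\mathcal O(c)$. Each commutator reverses parity.

The propagator $\tilde U=S^*U$ has generator $\tilde G=S^*(G-G_*)S$, and
$$\langle O\rangle_t=\omega(\tilde U^*\tilde O\tilde U),\qquad\tilde O=S_t^*OS_t .$$
By Step 1, $t\tilde G=\mathcal O(\eta/\tau)$, and $\eta/\tau=\tau^2/\sqrt N\le CN^{-1/6}$.

Repeat the proof of Proposition 8 for $\tilde U$ and $\tilde O$, using these operator bounds in place of Lemma 6. The right side of (16) becomes $C_nN^{-n/6}$. Bound (17) still applies, because $\|\tilde O\tilde U\varrho^{1/2}\|=\|O\Psi_t\|$. For a sufficiently large fixed $n$ we get
$$\langle O\rangle_t=\sum_{l<n}(-i)^l\int_{t>t_1>\dots>t_l>0}\omega\big([\tilde O,\tilde G(t_1),\dots,\tilde G(t_l)]\big)+O(N^{-3}). \tag{23}$$

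Give $\zeta$ and $G_3-G_*$ weight one, and $G_4,G_2$ weight two. The finitely many terms in (23) have the following properties.

1. A term of weight $w$ with $l$ generators is $O(\eta^w\tau^{-l})$.
2. It vanishes unless $w$ has the parity of the degree of $O$.
3. For $w<n$, the terms of weight $w$ add up to $VI_w$.

To see the third property, multiply every object of weight $j$ by $u^j$, with $u$ a formal parameter. The formal power series for $U$ and for $S\tilde U$ then solve the same initial value problem. So their coefficients agree.

These properties give (15) for $m\le5$. The proof of Theorem 1 used only this, Lemmas 5–7 and the boundedness of $\eta$. Hence (6) and (19) hold.

Now let $O$ be quadratic. The term $l=0$ in (23) has only weights $w\le2$. The nonzero terms with $l\ge1$ have $w\ge2$. Therefore
$$\langle O\rangle_t=\omega(S_t^*OS_t)+O(\eta^2/\tau),\qquad V^{-1}\langle O\rangle_t=I_2+O(\eta^4/\tau). \tag{24}$$
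Since $\omega(\xi^2)=\nu$, we have $\omega\big((:\!\xi^2\!:)^2\big)=2\nu^2$. So (22) gives
$$\omega(S_t^*a_p^*a_pS_t)=f_0(p)+2\nu^2\zeta_t^2\,\mathbf 1_{p=0}. \tag{25}$$
This proves (7).

**Step 3: the remainder.** Write $\mathcal I[h]=N^{-1}\int_0^tQ_3[h]$. Define $\mathcal I_*[h]$ in the same way, with $G_*^h$ in place of $G_3^h$ in (3). The second formula in (24) says
$$\mathcal R_f(t)=-\big(\mathcal I[f]-\mathcal I[f_0]\big)+O(\eta^4/\tau).$$

Test the difference of the integrands of $\mathcal I$ and $\mathcal I_*$ against an admissible $J$. By (21), the result is $O(\lambda^2\tau^3/N)$ for bounded $\|h\|_X$. By Lemma 7, its Lipschitz constant in $h$ obeys the same bound. Two time integrations and (19) give
$$\mathcal R_f(t)=-\big(\mathcal I_*[f]-\mathcal I_*[f_0]\big)+O(\eta^4/\tau). \tag{26}$$

Differentiating (25) twice in $\zeta$, with $h$ in place of $f_0$, shows that
$$-\omega_h\big([a_p^*a_p,\tfrac13:\!\xi^3\!:_h,\tfrac13:\!\xi^3\!:_h]\big)=4(1+2h(0))^2\,\mathbf 1_{p=0}.$$
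Hence
$$\mathcal I_*[h]=4\,\mathbf 1_{p=0}\int_0^t(\zeta_t-\zeta_s)\,(1+2h_s(0))^2\,\dot\zeta_s\,ds .$$
By (7), $1+2f_s(0)=\nu+4\nu^2\zeta_s^2+O(\eta^2/\tau)$. Up to $O(\eta^4/\tau)$, the bracket in (26) is therefore $\mathbf 1_{p=0}$ times
$$4\int_0^{\zeta_t}(\zeta_t-u)\big(8\nu^3u^2+16\nu^4u^4\big)\,du=\frac83\nu^3\zeta_t^4+\frac{32}{15}\nu^4\zeta_t^6 .$$
Since $\eta^4/\tau=\tau^{11}/N^2$, this proves (8). ∎

## 7. Proof of Theorem 3

Let $t=T/\lambda^2$, so that $\tau\le C/\lambda$. Assumption (1) holds uniformly in $L$. The hypotheses imply that $V\tau^6\le N^{1-\epsilon/2}$ eventually, and that $\tau^{12}/N\to0$. By (18) and (5),
$$N\!\int J(f_t-f_0)=\lambda^2\!\iint dp_1dp_2\Big(\frac{\Pi_A}2\Big|\int_0^t\!A_s\,ds\Big|^2+\frac{\Pi_B}6\Big|\int_0^t\!B_s\,ds\Big|^2\Big)+o(1), \tag{27}$$
where $\Pi_A,\Pi_B$ are evaluated at $f_0$.

**Step 1: passing to the linear flow.** The functions $\Pi_A$ and $\Pi_B$ are bounded, and
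$$|\Pi_A|\le C\big(f_0(p_3)+f_0(p_1)f_0(p_2)\big).$$
By (4), each monomial in $|\Pi_A|^{1/2}A$ and in $B$ is therefore bounded by a sum of products of $L^2$ functions of two different momenta. One factor is $\hat v$, and the other is $\beta$ or $\sqrt{f_0}$. Any two of the three momenta can serve as integration variables.

By Lemma 4, the $L^2$ norms of $|\Pi_A|^{1/2}A$ and $B$ are $O(\tau^2)$. Replacing $(\chi,\alpha,\beta)$ by $(x^\circ,\alpha^\circ,\beta^\circ)$ changes these functions by $O(\tau^6/N)$ in $L^2$. So it changes (27) by $O(\tau^{10}/N)=o(1)$.

We make this replacement. Since $\beta^\circ=-i\lambda\hat v\,\mathsf S_s$, the integrand is now supported in a fixed compact set.

**Step 2: from sums to integrals.** On compact sets the derivatives of $\varpi^2$ are bounded uniformly in $\lambda\le1$, and $|\nabla\varpi^2|\le C\varpi$. The function $c(u)=\cos\sqrt u$ satisfies $|c^{(j)}(u)|\le C_j(1+u)^{-j/2}$ for $u\ge0$.

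Apply the chain rule to $\cos\varpi s=c(s^2\varpi^2)$. A term containing $j_1$ first derivatives and $j_2$ higher derivatives of $\varpi^2$ is $O(t^{j_1+2j_2})$. So derivatives of order $j$ of $\cos\varpi s$ are $O(t^j)$, and those of $\mathsf S_s$ are $O(t^{j+1})$.

It follows that derivatives of order $j$ of the integrand in (27) are $O(t^{j+8})$. By Poisson summation, replacing $\iint dp_1dp_2$ by $(2\pi)^{-6}\int_{\mathbb R^6}$ costs $O(t^8(t/L)^j)$ for every $j\ge7$. Since $t/L\le T\lambda^\epsilon$, this is $o(1)$ for large $j$.

**Step 3: small momenta.** Let
$$\mathcal K_t(\varphi)=\frac1t\Big|\int_0^te^{is\varphi}\,ds\Big|^2,\qquad\text{so that}\qquad \int_{\mathbb R}\mathcal K_t=2\pi,\quad 0\le\mathcal K_t(\varphi)\le\frac4{t\varphi^2}.$$
For $p\ne0$, each of $x^\circ,\alpha^\circ,\beta^\circ$ is a linear combination of $e^{\pm i\varpi s}$. Since $\lambda\hat v/\varpi\le\sqrt{\lambda\hat v}/|p|$, the coefficients are at most $C(1+\sqrt\lambda/|p|)$. Thus $A$ and $B$ are finite sums of exponentials $e^{is\varphi}$, with phases $\varphi=\pm\varpi_1\pm\varpi_2\pm\varpi_3$. Also $\varpi\to E$ in $C^2$ on compact subsets of $\mathbb R^3\setminus\{0\}$.

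Choose $d>0$ with $J=0$ on $\{|p|<4d\}$, and let $0<\ell<d$. Consider the region where one of the momenta, call it $p$, satisfies $|p|\le\ell$. On the support of the integrand, the other two are $q$ and $q+p$ up to signs, with $3d\le|q|\le C$. For small $\lambda$ there are two cases.

- If $\varpi(q)$ and $\varpi(q+p)$ enter $\varphi$ with the same sign, then $|\varphi|\ge d^2$.
- If they enter with opposite signs, the derivative of $\varphi$ with respect to $q$, in the direction $p/|p|$, has modulus at least $|p|/2$. This holds because $\nabla^2\varpi$ tends to the identity matrix.

A straight line meets the shell $3d\le|q|\le C$ in at most two intervals. So in both cases $\int\mathcal K_t(\varphi)\,dq\le C/|p|$.

Since $\lambda^2=T/t$, the region $\lambda^3\le|p|\le\ell$ contributes at most
$$C\int_{\lambda^3\le|p|\le\ell}\Big(1+\frac\lambda{|p|^2}\Big)\frac{dp}{|p|}\le C\ell^2+C\lambda|\log\lambda| .$$
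Using $|A|+|B|\le C\tau^2$, the region $|p|\le\lambda^3$ contributes at most $C\lambda^2t^2\tau^4\lambda^9=O(\lambda^3)$.

**Step 4: the limit.** Insert a continuous cutoff that vanishes when some $|p_j|\le\ell/2$ and equals one when all $|p_j|\ge\ell$.

On its support each phase $\varphi$ converges in $C^2$ to a quadratic form $\varphi_0=\sum_js_jE(p_j)$ on $\mathbb R^6$, with $s_j=\pm1$. The Hessian determinant of this form is $(s_1s_2+s_1s_3+s_2s_3)^3\ne0$. So $\varphi_0$ has no critical point on the support.

Using $\varphi$ as a local coordinate, we obtain
$$\int\psi\,\mathcal K_t(\varphi)\longrightarrow2\pi\int\psi\,\delta(\varphi_0)$$
for continuous compactly supported $\psi$ in this region. In particular these integrals are bounded.

In this region, (9) and (4) give
$$A_s=(\hat v_1+\hat v_2)e^{is(\varpi_1+\varpi_2-\varpi_3)},\qquad B_s=0,$$
up to exponentials with coefficients $O_\ell(\lambda)$. By the boundedness just proved and Cauchy–Schwarz, those exponentials contribute $o(1)$. The main term converges to the integral in Theorem 3, with the cutoff inserted.

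Finally let $\ell\to0$. The measure $\delta(E_1+E_2-E_3)\,dp_1dp_2=\delta(p_1\cdot p_2)\,dp_1dp_2$ is locally finite and gives no mass to the sets $\{p_j=0\}$. Dominated convergence and Step 3 complete the proof. ∎
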